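\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kMedian}{\textsc{$k$-Median}}
\newcommand{\kMeans}{\textsc{$k$-Means}}

\title{The Power of Uniform Sampling for Clustering\\ in Arbitrary Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
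We ask in which metric spaces, and to what accuracy, \kMedian{} and \kMeans{} can be solved from a uniform sample whose size depends on neither the data size nor the dimension. The benchmark is the best solution whose clusters each hold a $\beta/k$ fraction of the data.

We show that in every metric space the question reduces to the case of one center. The approximation ratio is preserved up to $1+\eps$, and the sample size grows by a factor $\tilde O(k/(\beta\eps^2))$. We then determine the best ratio for three classes of spaces. For \kMedian{} and \kMeans{} respectively, it is $1$ and $1$ in Hadamard spaces, $\sqrt2$ and $2$ in spaces of nonnegative curvature, and $2$ and $4$ in general. The middle pair is already tight in Wasserstein spaces. In each class, $\tilde O(k/(\beta\eps^2))$ samples come within $\eps$ of the best ratio.

For Hadamard spaces this sample size is optimal up to logarithms, and it holds even where no small strong coreset exists. In particular it settles Euclidean \kMeans{} under balancedness alone, with no assumption on separation or tails.
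\end{abstract}

\section{Introduction}

This paper studies how well a dataset can be clustered from a small uniform sample, and how the answer depends on the geometry. Let $(\calX,\dist)$ be a metric space, let $X$ be a finite multiset in $\calX$, and let $z\in\{1,2\}$. The task is to find a set $C\subseteq\calX$ of at most $k$ centers that minimizes
\[
\cost(X,C):=\frac1{|X|}\sum_{x\in X}\dist(x,C)^z .
\]
This is \kMedian{} for $z=1$ and \kMeans{} for $z=2$. We write $\OPT(X)$ for the minimum.

The standard way to shrink such an instance is a strong coreset~\cite{HM04}, a weighted subset that preserves the cost of every $C$. Its optimal Euclidean size is now known up to logarithms~\cite{HHLX26}, but building one requires reading the whole input. A uniform sample avoids this, at the risk of missing small clusters. Huang, Jiang and Lou~\cite{HJL23} showed that for Euclidean \kMedian{} small clusters are the only obstacle. If each optimal cluster holds a $\beta/k$ fraction of the points, then $\tilde O(k^2/(\beta\eps^3))$ samples give a $(1+\eps)$-approximation.\footnote{The notation $\tilde O$ hides factors polylogarithmic in the displayed parameters.} They obtained similar bounds for other metrics by estimating covering numbers.

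Two questions remained. The first concerns \kMeans{}, where one distant point can move the optimal centers. The recent bound of Carmel and Krauthgamer~\cite{CK26} is $O(k^2/(\beta\eps^2))$. Besides balancedness it needs a strong separation condition: the optimal cost with $k$ centers must be at most $O(\beta/k)$ times the optimal cost with $k-1$ centers. The second question concerns the space. Bounded covering numbers are sufficient, but it was not known what uniform sampling can achieve without them.

\subsection{Our Results}

We use a benchmark that makes sense for every input.

\begin{definition}[Balanced Clustering]
A \emph{clustering} of a finite multiset $Y$ is a partition of $Y$ into at most $k$ parts, with one center for each part. Its \emph{value} is the average over $Y$ of the $z$-th power of the distance from a point to the center of its part. It is \emph{$\beta$-balanced}, for $\beta\in(0,1]$, if every part has at least $\beta|Y|/k$ points. We write $\OPT_\beta(Y)$ for the least value of a $\beta$-balanced clustering. A dataset $X$ is $\beta$-balanced if $\OPT_\beta(X)=\OPT(X)$.
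\end{definition}

Points need not be assigned to their nearest center, so every dataset that is balanced in the sense of~\cite{HJL23} is balanced in ours. An algorithm is \emph{$\alpha$-approximate} if, with probability at least $0.9$, it returns at most $k$ centers with $\cost(X,C)\le\alpha\OPT_\beta(X)$. Our upper bounds hold on all datasets. Our lower bounds hold on $\beta$-balanced datasets and against arbitrary adaptive queries.

\begin{theorem}[Best Ratios]\label{thm:ratios}
Let $\alpha^\star$ be given by the following table.
\begin{center}
\begin{tabular}{lcc}
\toprule
Class of spaces & \kMedian & \kMeans\\
\midrule
Hadamard spaces & $1$ & $1$\\
Spaces of nonnegative curvature & $\sqrt2$ & $2$\\
All metric spaces & $2$ & $4$\\
\bottomrule
\end{tabular}
\end{center}
\begin{enumerate}
\item In every space of the class, $\tilde O(k/(\beta\eps^2))$ uniform samples suffice for an $(\alpha^\star+\eps)$-approximation.
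\item In the first row, $\Omega(k/(\beta\eps^2))$ queries are necessary, already on the real line, when $k\ge4$ and $\beta\le1/3$.
\item In the other rows, for all $\alpha<\alpha^\star$, $k$, $\beta$ and $m$, some space of the class has no $\alpha$-approximate algorithm with $m$ queries. In the second row it can be a Wasserstein space $W_2(\R^d)$.
\end{enumerate}
\end{theorem}

Hadamard spaces include Hilbert spaces, hyperbolic spaces, positive definite matrices with the affine-invariant metric, and the space of phylogenetic trees~\cite{BHV01}. The algorithm for them is the obvious one: compute an optimal $\beta/2$-balanced clustering of the sample, as in the constrained \kMeans{} of~\cite{BBD00}.

For Euclidean \kMedian{}, the first row improves~\cite{HJL23} by a factor $k/\eps$. For Euclidean \kMeans{}, it removes the separation assumption of~\cite{CK26} and saves a factor $k$, up to logarithms. The same algorithm and bound apply to $L_q$ and Schatten-$q$ spaces for fixed $1<q\le2$. In doubling and finite metrics, the algorithm reduces the dependence on $k$ in~\cite{HJL23} from quadratic to nearly linear, for both objectives (Corollary~\ref{cor:doubling}).

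The upper bounds in the last two rows come from a reduction that uses no geometry at all.

\begin{theorem}[Informal version of Theorems~\ref{thm:reduction} and~\ref{thm:converse}]\label{thm:intro-reduction}
In any metric space, if $t$ samples give an $\alpha$-approximation for one center, then $\tilde O(kt/(\beta\eps^2))$ samples give an $\alpha(1+\eps)$-approximation for $k$ centers. Conversely, in an unbounded space, if $m$ queries give an $\alpha$-approximation for $k$ centers, then $\lceil10\beta m/k\rceil$ samples give an $\alpha$-approximation for one center, for data in any given bounded set.
\end{theorem}

So the number of centers and the balancedness affect how many samples are needed, but not which ratios can be reached. As one application, \kMedian{} has dimension-free $(1+\eps)$-approximations in $L_q$ and Schatten-$q$ spaces for $q>2$ as well (Corollary~\ref{cor:banach}).

Our bounds cannot be derived from strong coresets. In the space of phylogenetic trees, a strong coreset may need half of the input even for $k=1$ (Proposition~\ref{prop:nocoreset}).

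We have not optimized logarithmic factors. Our algorithms work only on the sample, but they solve an optimization problem on it exactly, and we do not claim running time polynomial in $k$.

\subsection{Technical Overview}

\paragraph{Short Names Instead of Coverings}
The analysis of~\cite{HJL23} covers the cost vectors of all center sets close to an optimum. The output of the algorithm is more special, because each of its centers is optimal for its own part. In a Hadamard space, the barycenter of a part of radius $\sigma$ is within $h$ of the barycenter of $O(1+\sigma^2/h^2)$ of its points. The indices of these points form a short \emph{name} for the center. A median is a barycenter for suitable weights, so it has short names too. In a general space we run the one-center algorithm on all small tuples of a preliminary sample, and a name is a position in the resulting list.

\paragraph{Linear Dependence on $k$}
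Normalize the optimal value to $1$ and put $p=\beta/k$. Two balanced solutions of cost $O(1)$ may have centers at distance $p^{-1/z}$ from the other solution. Charging this distance to all $k$ centers leads to $k^2$ samples. However, only $O(1/(ph^z))$ centers can be displaced by more than $h$. We pass from the optimum to the computed solution one scale $h$ at a time. The step at scale $h$ has second moment $O(h^z)$ and a description of length $\tilde O(1/(ph^z))$. The product is $\tilde O(1/p)$ at every scale.

\paragraph{Heavy Tails}
We split each step into a part that raises the cost and a part that lowers it. It is enough that the sample does not underestimate the first and does not overestimate the second. Both are one-sided statements about nonnegative functions, and they follow from second moments alone.

\subsection{Related Work}

Meyerson, O'Callaghan and Plotkin~\cite{MOP04} introduced the balancedness assumption and obtained a constant-factor approximation in general metrics. Guarantees with additive error appear in~\cite{MOP01,Ben07,CS07}. Klochkov, Kroshnin and Zhivotovskiy~\cite{KKZ21} treat \kMeans{} in Hilbert space with two moments and a lower bound on cluster masses. Their error is proportional to the total variance, which can be far larger than $\OPT$.

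Uniform sampling also gives \emph{stable} coresets, which compare all pairs of solutions, for one center~\cite{CKP26,CK26}, and strong coresets for Gaussian mixtures~\cite{HHX26}. These are stronger guarantees in narrower settings. Approximation-preserving coresets~\cite{PSS26} also restrict attention to good solutions, but they are built from the entire input.

Several of our ingredients are classical. Candidate centers computed from small subsets go back to~\cite{IKI94,KSS10}. They were used for weak coresets in~\cite{FMS07} and for general distance measures in~\cite{ABS10}. Our union bound over names is a sample compression argument; see~\cite{DMY16}. Lemma~\ref{lem:bary} is a stability argument as in~\cite{BE02,SSSS10}, which has been applied to barycenters in~\cite{Esc24}. That convex problems can be learned without uniform convergence was shown in~\cite{SSSS10}. The one-sided inequalities follow~\cite{Mau03,Cat12}. The Wasserstein example uses uniform measures on cosets of a binary code, as in~\cite{KN06}.

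\section{Preliminaries}\label{sec:pre}

Throughout, $\eps\in(0,1/2)$ and $p:=\beta/k$. We assume that every finite multiset has an optimal single center, as it does in all the examples named in this paper. Its cost is denoted by $\OPT_1$.

Copies of a point in a multiset count as distinct elements. Let $P$ be the uniform distribution on $X$, and let $S=(x_1,\dots,x_m)$ be independent draws from $P$. We write $Pf$ and $P_mf$ for the averages of $f$ over $X$ and over $S$. Put $\ell_C:=\dist(\cdot,C)^z$, so that $\cost(X,C)=P\ell_C$.

\begin{definition}[Convex Space]\label{def:convex}
For $\kappa\in(0,1]$, the space $\calX$ is \emph{$\kappa$-convex} if every finitely supported probability measure $\nu$ has a point $c$, its \emph{barycenter}, such that
\begin{equation}\label{eq:variance}
\E_{x\sim\nu}\dist(x,y)^2\ \ge\ \E_{x\sim\nu}\dist(x,c)^2+\kappa\dist(c,y)^2\qquad\text{for all }y\in\calX .
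\end{equation}
\end{definition}

The barycenter is then the unique minimizer of the left side. Hadamard spaces, that is, complete CAT(0) spaces, are $1$-convex~\cite{Stu03}. In $L_q$ and Schatten-$q$ spaces with $1<q\le2$, one has $\|u+v\|^2+\|u-v\|^2\ge2\|u\|^2+2(q-1)\|v\|^2$~\cite{BCL94}. Comparing the minimizer $c$ with the midpoint of $c$ and $y$ gives \eqref{eq:variance} with $\kappa=(q-1)/2$.

\begin{definition}[Nonnegative Curvature]
The space $\calX$ has \emph{nonnegative curvature} if, for all finitely supported $\nu$ and all $c\in\calX$,
\begin{equation}\label{eq:nn}
\E_{x,y\sim\nu}\dist(x,y)^2\le2\,\E_{x\sim\nu}\dist(x,c)^2 .
\end{equation}
\end{definition}

For geodesic spaces this is nonnegative curvature in the sense of Alexandrov~\cite{Stu99}. It holds in $W_2(\R^d)$, the space of probability measures with finite second moment under the quadratic transportation distance. To see this, couple each measure in the support of $\nu$ optimally with $c$ on one probability space, and apply the Euclidean inequality pointwise.

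\begin{definition}[One-Center Rule]
Let $Y\subseteq\calX$. An \emph{$(\alpha,t,\theta)$-rule} for $Y$ is a randomized map from $Y^t$ to $\calX$ with the following property. Given $t$ uniform samples from any dataset $X$ in $Y$, it returns a point of cost at most $\alpha\OPT_1(X)$ with probability at least $\theta$.
\end{definition}

\section{Balanced Clusterings with Short Names Generalize}\label{sec:main}

A \emph{naming scheme} consists of a finite set $\Omega$ and a map from finite words over $\Omega\sqcup\calX$ to $\calX$. It is fixed before $S$ is drawn. A \emph{name} is a word over $\Omega\sqcup[m]$. It denotes the point obtained by substituting $x_i$ for each letter $i\in[m]$ and applying the map.

\begin{definition}[Simple Clustering]\label{def:simple}
Consider a clustering of $S$ with parts $V_j\subseteq[m]$ and centers $c_j$, and let $\sigma_j^z:=|V_j|^{-1}\sum_{i\in V_j}\dist(x_i,c_j)^z$. It is \emph{$t$-simple} if for each $j$ there is $\rho_j\in[0,\sigma_j]$, with $\rho_j=0$ when $z=2$, such that the following holds. For every $h>0$, some name of length at most $t(1+\sigma_j^z/h^z)$ denotes a point within distance $\sqrt{h\max\{h,\rho_j\}}$ of $c_j$.
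\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Fix a naming scheme, a number $t\ge1$, and a $\beta$-balanced \emph{reference} clustering of $X$ with centers $A$ and value at most $\Delta$, where $\Delta>0$. Let $L:=\log(2k/(\beta\eps))$ and $b:=\log(|\Omega|+m)$. Suppose that, for a sufficiently large absolute constant $K$,
\begin{equation}\label{eq:m}
m\ge K\cdot\frac{k}{\beta\eps^2}\cdot t\,b\,L^2 .
\end{equation}
Then the following holds with probability at least $0.95$. The sample $S$ has a $\beta/2$-balanced clustering with centers $A$, and the center set $C$ of every $t$-simple $\beta/2$-balanced clustering of $S$ of no larger value satisfies $\cost(X,C)\le(1+\eps)\Delta$.
\end{theorem}

Our algorithms do not use $\Delta$. In applications we may therefore let $\Delta$ decrease to the value of the reference, even when that value is zero.

\paragraph{Proof Overview}
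We scale the metric so that $\Delta=1$. It is enough to prove the bound $1+O(\eps)$, where all hidden constants are absolute. Section~\ref{sec:event} shows that the sample represents the reference well. Section~\ref{sec:chain} builds a chain of functions from $\dist(\cdot,A)$ to an approximation of $\dist(\cdot,C)$. Section~\ref{sec:dev} bounds the sampling error of every step that such a chain can contain.

\subsection{Good Event}\label{sec:event}

Index the reference parts as $X_a$ for $a\in A$, treating coinciding centers as distinct. Let $w_a:=P(X_a)\ge p$. Let $a(x)$ be the center of the part containing $x$, and put $\ell^\star(x):=\dist(x,a(x))^z$. Thus $P\ell^\star\le1$.

Let $X_a'$ consist of the points of $X_a$ at which $\ell^\star$ is at most four times its average over $X_a$. Then $P(X_a')\ge3w_a/4$, and $\ell^\star\le4/p$ on $X_a'$. Send the points of $X_a'$ to $a$, and send every other point to a nearest center in $A$. Let $\ell^\circ(x)$ be the resulting cost of $x$. We have
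\[
\ell_A\le\ell^\circ\le\ell^\star\qquad\text{and}\qquad\ell^\circ-\ell_A\le4/p .
\]

\begin{lemma}\label{lem:event}
With probability at least $0.97$, all of the following hold:
\begin{enumerate}
\item[(i)] $P_m(X_a')\ge w_a/2$ for every $a\in A$;
\item[(ii)] $P_m\ell^\star\le100$;
\item[(iii)] $P_m(\ell^\circ-\ell_A)\le P(\ell^\circ-\ell_A)+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Chernoff bound and a union bound over at most $k$ parts. Part (ii) is Markov's inequality. Part (iii) is Chebyshev's inequality, since $\ell^\circ-\ell_A$ has variance at most $4/p$. By \eqref{eq:m}, each fails with probability at most $0.01$.
\end{proof}

Assume this event. By (i), the assignment above gives a $\beta/2$-balanced clustering of $S$ with centers $A$ and value $P_m\ell^\circ\le100$. This is the clustering in Theorem~\ref{thm:main}.

Now fix a $t$-simple $\beta/2$-balanced clustering $(V_j,c_j)_j$ of $S$, with center set $C$ and value $v\le P_m\ell^\circ$. Put
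\[
e_i:=\dist(x_i,c_j)\ \text{ for }i\in V_j,\qquad D_a:=\dist(a,C),\qquad E_j:=\dist(c_j,A).
\]
For $i\in V_j$, both $D_{a(x_i)}$ and $E_j$ are at most $e_i+\dist(x_i,a(x_i))$. Averaging $z$-th powers over the sample gives
\[
\sum_aP_m(X_a)D_a^z\le400,\qquad\sum_j\frac{|V_j|}{m}E_j^z\le400,\qquad\sum_j\frac{|V_j|}m\sigma_j^z=v\le100 .
\]
Since $P_m(X_a)\ge w_a/2\ge p/2$ and $|V_j|\ge pm/2$, we obtain
\begin{equation}\label{eq:budget}
\max\Big\{\sum_aD_a^z,\ \sum_jE_j^z,\ \sum_j\sigma_j^z\Big\}\le\frac{800}p .
\end{equation}
The same bounds show that the function $W(x):=\dist(x,a(x))+4D_{a(x)}$ satisfies
\begin{equation}\label{eq:W}
PW^z=O(1)\qquad\text{and}\qquad P_mW^z=O(1).
\end{equation}

\subsection{A Chain from the Reference to the Solution}\label{sec:chain}

Powers of $4$ may have negative exponents. Let $H$ be the smallest power of $4$ with $H^z\ge800/p$, and let $h_0$ be the largest power of $4$ with $h_0\le\eps^2$. The \emph{levels} are $H,H/4,\dots,4h_0$, and there are $O(L)$ of them.

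Round each positive $D_a$ up to a power of $4$, denoted $\bar D_a$. Round $\max\{\rho_j,h_0\}$ up to a power of $4$, denoted $\bar\rho_j$. For each power $h$ of $4$ in $[h_0,H]$, let
\[
r_j(h):=\sqrt{h\max\{h,\bar\rho_j\}} .
\]
This is a power of $2$ in $[h,H]$, and it equals $h$ when $z=2$. At every level, $r_j(h/4)\le r_j(h)/2$. Let $y_j(h)$ be the named point that Definition~\ref{def:simple} provides at scale $h$, so that $\dist(y_j(h),c_j)\le r_j(h)$. Define
\begin{align*}
G_h(x)&:=\min_{a\in A}\big\{\dist(x,a)+\bar D_a\mathbf 1[D_a>h]\big\},\\
U_h(x)&:=\min_{j:\,E_j>h}\big\{\dist(x,y_j(h))+3r_j(h)\big\},\\
F_h&:=\min\{G_h,U_h\},
\end{align*}
where an empty minimum is $+\infty$. In words, $G_h$ penalizes the reference centers that are far from $C$, and $U_h$ adds the centers of $C$ that are far from $A$. By \eqref{eq:budget}, $F_H=\dist(\cdot,A)$.

The $j$-th term of $U_h$ lies between $\dist(x,c_j)+2r_j(h)$ and $\dist(x,c_j)+4r_j(h)$. We record four facts.
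\begin{enumerate}
\item[(F1)] $G_h\le W$, and $G_h\le G_{h/4}\le G_h+h$ at every level. Indeed $\bar D_a\le4D_a$, and each offset that is new in $G_{h/4}$ equals $h$.
\item[(F2)] $U_{h/4}\le U_h$ at every level, because $4r_j(h/4)\le2r_j(h)$.
\item[(F3)] $F_h\ge\dist(\cdot,C)-h$, because $\dist(x,a)\ge\dist(x,C)-D_a$ and $U_h\ge\dist(\cdot,C)$.
\item[(F4)] $F_h\le\dist(\cdot,c_j)+4r_j(h)$ for every $j$. If $E_j>h$, this follows from $U_h$. Otherwise the center $a$ nearest to $c_j$ has $D_a\le E_j\le h$, and so $G_h\le\dist(\cdot,c_j)+h$.
\end{enumerate}
At each level let $F_h':=\min\{G_{h/4},U_h\}$, and set
\[
u_h:=(F_h')^z-F_h^z,\qquad g_h:=(F_h')^z-F_{h/4}^z .
\]
Both functions are nonnegative, by (F1) and (F2). Summing over the levels gives
\begin{equation}\label{eq:telescope}
F_{h_0}^z=\ell_A+\sum_h(u_h-g_h).
\end{equation}
We credit a sample point with only part of the gain $g_h$. For $i\in V_j$, define
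\[
\tilde g_{h,i}:=\begin{cases}\min\{g_h(x_i),\,7r_j(h)\}&\text{if }z=1,\\ g_h(x_i)&\text{if }z=2.\end{cases}
\]

\begin{lemma}\label{lem:chain}
The chain has the following properties.
\begin{enumerate}
\item[(a)] At every level, $Pu_h^2=O(h^z)$ and $\frac1m\sum_i\tilde g_{h,i}^2=O(h^z)$.
\item[(b)] $P\ell_C\le P\ell_A+\sum_h(Pu_h-Pg_h)+O(\eps)$.
\item[(c)] $P_m\ell_A+\sum_h\big(P_mu_h-\frac1m\sum_i\tilde g_{h,i}\big)\le v+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F1), $0\le F_h'-F_h\le h$ and $F_h'\le W$. Hence $u_h^2\le hW$ if $z=1$, and $u_h^2\le4h^2W^2$ if $z=2$. Now \eqref{eq:W} bounds $Pu_h^2$.

For the gains, first let $z=2$. By (F1) and (F4), $F_h'\le\dist(\cdot,C)+5h$. With (F3) this gives $F_h'-F_{h/4}\le6h$, so $g_h\le12hW$, and \eqref{eq:W} applies.

Next let $z=1$ and $i\in V_j$. If $\bar\rho_j\le h$, then $r_j(h)=h$ and $\tilde g_{h,i}^2\le7hW(x_i)$. Otherwise $\bar\rho_j\le4\rho_j\le4\sigma_j$, and $\tilde g_{h,i}^2\le196h\sigma_j$. The average of $\sigma_j$ over the sample is $v\le100$, which proves (a).

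(b) By (F3), $\ell_C\le(F_{h_0}+h_0)^z$. Since $F_{h_0}\le W$, we get $P\ell_C\le PF_{h_0}^z+O(h_0)$. Now apply \eqref{eq:telescope}.

(c) We claim that, for $i\in V_j$,
\begin{equation}\label{eq:point}
\ell_A(x_i)+\sum_h\big(u_h(x_i)-\tilde g_{h,i}\big)\le\big(e_i+4r_j(h_0)\big)^z .
\end{equation}
If $\tilde g_{h,i}=g_h(x_i)$ at all levels, this follows from \eqref{eq:telescope} and (F4). Otherwise $z=1$. Let $h$ be the largest level at which $\tilde g_{h,i}<g_h(x_i)$. The left side of \eqref{eq:point}, summed only over levels at least $h$, equals
\[
F_h'(x_i)-7r_j(h)\le e_i+4r_j(h)+h-7r_j(h)\le e_i-2h .
\]
The lower levels add at most $h/4+h/16+\cdots\le h/3$. This proves \eqref{eq:point}.

It remains to average \eqref{eq:point} over $i$. If $z=2$, then $r_j(h_0)=h_0$, and the right side averages to $v+O(h_0)$. If $z=1$, then $r_j(h_0)\le h_0+2\sqrt{h_0\sigma_j}$, and it averages to $v+O(\sqrt{h_0})$.
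\end{proof}

\subsection{Descriptions and Sampling Error}\label{sec:dev}

The pair $(u_h,g_h)$ is determined by two lists:
\begin{itemize}
\item the centers $a$ with $D_a>h/4$, each with its offset $\bar D_a$;
\item the names of the points $y_j$ and the radii $r_j$ that occur in $U_h$ and $U_{h/4}$.
\end{itemize}
By \eqref{eq:budget}, the lists have $O(1/(ph^z))$ entries. By \eqref{eq:budget} and Definition~\ref{def:simple}, the names have total length $O(t/(ph^z))$. We can therefore write the lists as one word, a \emph{description}, of length at most
\[
s_h:=K_0\,t/(ph^z),
\]
where $K_0$ is an absolute constant, large enough that $s_h\ge1$ at all levels. The letters are elements of $\Omega$, $[m]$ and $A$, powers of $2$ in $[h_0,H]$, and separators. There are $e^{O(bs_h)}$ such words, and this set of words does not depend on the sample.

Given the sample, every well-formed word defines a pair $(u,g)$ through the formulas of Section~\ref{sec:chain}. We take positive parts, so that $u,g\ge0$ also for words that do not come from a clustering.

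\begin{lemma}\label{lem:dev}
Let $\lambda_h:=\eps/(Lh^z)$. With probability at least $0.99$, the following holds for every level $h$, every pair $(u,g)$ with a description of length at most $s_h$, and all numbers $\tilde g_i\in[0,g(x_i)]$:
\begin{align}
Pu&\le P_mu+\frac{\lambda_h}2Pu^2+O(\eps/L),\label{eq:up}\\
\frac1m\sum_i\tilde g_i&\le Pg+\frac{\lambda_h}{2m}\sum_i\tilde g_i^2+O(\eps/L).\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Fix a level and a word. Write $\lambda=\lambda_h$, and let $I\subseteq[m]$ be the set of indices that occur in the word, so that $|I|\le s_h$. Condition on $(x_i)_{i\in I}$. Then $u$ and $g$ are fixed functions, and the other sample points are independent draws from $P$. Let $\tau>0$.

For $y\ge0$ we have $e^{-y}\le1-y+y^2/2$. Hence $\E\exp\big(\lambda(Pu-u(x_i))-\lambda^2Pu^2/2\big)\le1$ for $i\notin I$. By Markov's inequality, except with probability $e^{-\tau}$,
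\[
\sum_{i\notin I}\Big(\lambda\big(Pu-u(x_i)\big)-\frac{\lambda^2}2Pu^2\Big)\le\tau .
\]
For $i\in I$, the same summand is at most $\lambda Pu-(\lambda Pu)^2/2\le1/2$. This gives \eqref{eq:up} with last term $(\tau+s_h)/(\lambda m)$.

Similarly, $\E[1+\lambda g(x_i)]\le e^{\lambda Pg}$ for $i\notin I$. So, except with probability $e^{-\tau}$,
\[
\sum_{i\notin I}\log\big(1+\lambda g(x_i)\big)\le\lambda mPg+\tau .
\]
For $y\ge0$ we have $y-y^2/2\le\log(1+y)$. Thus $\lambda\tilde g_i-\lambda^2\tilde g_i^2/2$ is at most $\log(1+\lambda g(x_i))$, and it is also at most $1/2$. We use the first bound for $i\notin I$ and the second for $i\in I$. This gives \eqref{eq:down}, for all choices of the $\tilde g_i$ at once, with last term $(\tau+s_h)/(\lambda m)$.

Take $\tau$ to be a large constant multiple of $bs_h$. Since $bs_h\ge\log m$, a union bound over all words and all $O(L)$ levels gives failure probability at most $0.01$. Finally, by \eqref{eq:m},
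\[
\frac{\tau+s_h}{\lambda m}=O\Big(\frac{tbL}{p\eps m}\Big)=O(\eps/L).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume the events of Lemmas~\ref{lem:event} and~\ref{lem:dev}. By Lemma~\ref{lem:chain}(a), the second-moment terms in \eqref{eq:up} and \eqref{eq:down} are $O(\lambda_hh^z)=O(\eps/L)$. Summing over the $O(L)$ levels and using parts (b) and (c) of that lemma,
\[
P\ell_C\le P\ell_A+\sum_h\Big(P_mu_h-\frac1m\sum_i\tilde g_{h,i}\Big)+O(\eps)\le P\ell_A-P_m\ell_A+v+O(\eps).
\]
Since $v\le P_m\ell^\circ$, Lemma~\ref{lem:event}(iii) bounds the right side by $P\ell^\circ+O(\eps)\le1+O(\eps)$. Rescaling $\eps$ completes the proof.\qed

\section{Uniform Sampling in Various Metric Spaces}

In an optimal $\beta/2$-balanced clustering of $S$, every center is an optimal single center of its part. If such a clustering is always $t$-simple, then Theorem~\ref{thm:main}, applied with an optimal reference, shows that it is $(1+\eps)$-approximate. We verify this in two settings and then turn to arbitrary spaces.

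\subsection{Hadamard and Other Convex Spaces}

\begin{lemma}\label{lem:bary}
Let $\calX$ be $\kappa$-convex. Let $\nu$ be finitely supported, with barycenter $c$ and $V:=\E_{x\sim\nu}\dist(x,c)^2$. For every integer $s\ge8/\kappa$, there are $s$ points in the support of $\nu$, possibly with repetitions, whose barycenter $y$ satisfies $\dist(y,c)^2\le8V/(\kappa^2s)$.
\end{lemma}

\begin{proof}
Draw $q_0,\dots,q_s$ independently from $\nu$. Let $y$ be the barycenter of $q_1,\dots,q_s$, and let $y'$ be the barycenter of all $s+1$ points. Put $\xi:=\dist(q_0,y)^2-\dist(q_0,y')^2$. By \eqref{eq:variance} and the optimality of $y'$,
\[
\kappa s\dist(y,y')^2\le\sum_{i=1}^s\big(\dist(q_i,y')^2-\dist(q_i,y)^2\big)\le\xi .
\]
In particular $\xi\ge0$, and the triangle inequality gives $\xi\le2\dist(q_0,y)\dist(y,y')$. Combining the two bounds, $\xi\le4\dist(q_0,y)^2/(\kappa s)$.

Let $R:=\E\dist(q_0,y)^2$. By symmetry and the optimality of $y'$, we have $\E\dist(q_0,y')^2\le V$. Hence $R-V\le\E\xi\le4R/(\kappa s)$. It follows that $R\le2V$ and $R-V\le8V/(\kappa s)$. Since $q_0$ is independent of $y$, inequality \eqref{eq:variance} gives $\kappa\E\dist(y,c)^2\le R-V$. Some outcome does at least as well as the expectation.
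\end{proof}

\begin{theorem}\label{thm:convex}
In a $\kappa$-convex space, for $z\in\{1,2\}$, the centers of an optimal $\beta/2$-balanced clustering of
\[
m=O\Big(\frac{k}{\kappa^2\beta\eps^2}\log^3\frac{2k}{\kappa\beta\eps}\Big)
\]
uniform samples form a $(1+\eps)$-approximation.
\end{theorem}

\begin{proof}
Take $\Omega=\emptyset$, and let a word denote the barycenter of its points. We show that the clustering is $9\kappa^{-2}$-simple. Fix $j$ and $h$, and let $s:=\lceil8\kappa^{-2}\max\{1,\sigma_j^z/h^z\}\rceil$.

If $z=2$, then $c_j$ is the barycenter of its part. Lemma~\ref{lem:bary} gives a name of length $s$ for a point within $h$ of $c_j$.

Now let $z=1$. If $c_j=x_i$ for some $i\in V_j$, then $c_j$ has a name of length one, and we take $\rho_j=0$. Otherwise the distances $e_i=\dist(x_i,c_j)$ are positive for $i\in V_j$. Let $\rho_j\le\sigma_j$ be their harmonic mean, and let $\nu$ give $x_i$ weight proportional to $1/e_i$, as in Weiszfeld's method. Since $c_j$ is a median of its part, every $y\in\calX$ satisfies
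\[
\sum_{i\in V_j}\frac{\dist(x_i,y)^2}{e_i}\ge\sum_{i\in V_j}\big(2\dist(x_i,y)-e_i\big)\ge\sum_{i\in V_j}e_i=\sum_{i\in V_j}\frac{\dist(x_i,c_j)^2}{e_i}.
\]
So $c_j$ is the barycenter of $\nu$, with $V=\sum_ie_i\big/\sum_ie_i^{-1}=\sigma_j\rho_j$. Lemma~\ref{lem:bary} gives a name of length $s$ for a point within $\sqrt{h\rho_j}$ of $c_j$.

In both cases Theorem~\ref{thm:main} applies with $t=9\kappa^{-2}$ and $b=\log m$.
\end{proof}

\subsection{Doubling and Finite Metrics}

\begin{corollary}\label{cor:doubling}
For $z\in\{1,2\}$, an optimal $\beta/2$-balanced clustering of the sample is $(1+\eps)$-approximate with $\tilde O(k\ddim/(\beta\eps^2))$ samples if $\calX$ has doubling dimension $\ddim\ge1$. If $\calX$ is finite, $\tilde O(k\log|\calX|/(\beta\eps^2))$ samples suffice.
\end{corollary}

\begin{proof}
For a finite space, take $\Omega=\calX$ and $t=1$.

For a doubling space, fix for each ball a numbered cover by at most $2^{\ddim}$ balls of half the radius. Let $\Omega$ be the set of these numbers. A word $(x,x',\omega_1,\dots,\omega_r)$ starts from the ball of radius $R=\dist(x,x')$ around $x$, passes $r$ times to the indicated smaller ball, and denotes the last center.

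For the $j$-th part, let $x$ be its point nearest to $c_j$, and let $x'$ be its point farthest from $x$. By the optimality of $c_j$, we have $\dist(x,c_j)\le\sigma_j\le R$. Also $R\le2m\sigma_j$. So at most $\log_2(4m)+\sigma_j^z/h^z$ steps reach a point within $h$ of $c_j$. Theorem~\ref{thm:main} applies with $t=O(\log m)$ and $b=O(\ddim+\log m)$.
\end{proof}

\subsection{Arbitrary Metric Spaces}

\begin{theorem}[From One Center to $k$]\label{thm:reduction}
If $Y\subseteq\calX$ has an $(\alpha,t,\theta)$-rule, then datasets in $Y$ admit an $\alpha(1+\eps)$-approximation from
\[
\tilde O\Big(\frac{kt}{\beta}\Big(\frac1{\eps^2}+\frac1\theta\Big)\Big)
\]
uniform samples.
\end{theorem}

\begin{proof}
Let $r:=\lceil\theta^{-1}\ln(100k)\rceil$, and draw a preliminary sample of $m_0:=\lceil8tr/p\rceil$ points. Run the rule on every ordered $t$-tuple of this sample, with independent randomness, and let $\Omega$ be the set of outputs. Then $\log|\Omega|\le t\log m_0$. Draw a fresh sample $S$ whose size satisfies \eqref{eq:m} for $1$-simple clusterings. Return the centers of an optimal $\beta/2$-balanced clustering of $S$ among those with centers in $\Omega$.

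For the analysis, fix an optimal $\beta$-balanced clustering of $X$. By the Chernoff bound, a given part receives at least $tr$ preliminary points, except with probability $e^{-tr}\le1/(100k)$. Conditioned on which draws fall in that part, these points are independent and uniform in it. They contain $r$ disjoint $t$-tuples, and the rule fails on all of them with probability at most $(1-\theta)^r\le1/(100k)$.

So, with probability at least $0.98$, the set $\Omega$ contains an $\alpha$-approximate center for every part. These centers and the same parts form a $\beta$-balanced reference of value at most $\alpha\OPT_\beta(X)$. Let each letter of $\Omega$ denote itself. Then every clustering with centers in $\Omega$ is $1$-simple, and Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:ratios}
With $\tilde O(k/(\beta\eps^2))$ samples one obtains ratio $2^z+\eps$ in every metric space, and ratio $2^{z/2}+\eps$ in every space of nonnegative curvature.
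\end{corollary}

\begin{proof}
We use the rule that returns a single random data point $y$. It suffices to show that it has the stated ratio, up to a factor $1+\eps$, with probability $\theta\ge\eps^2/4$. The case $\OPT_1=0$ is trivial. Otherwise scale so that $\OPT_1=1$, and let $c$ be an optimal center.

The triangle inequality gives $\E\cost(X,y)\le2^z$ in every space. With nonnegative curvature and $z=2$, inequality \eqref{eq:nn} gives $\E\cost(X,y)\le2$. In these cases Markov's inequality yields $\theta\ge\eps/2$.

The remaining case is nonnegative curvature with $z=1$. Let $\omega(x):=1/(\dist(x,c)+\eps)$ and $Z:=P\omega$. Jensen's inequality gives $Z\ge1/(1+\eps)$, so the probability measure $\nu:=\omega P/Z$ satisfies $\nu\le2P/\eps$. By Cauchy--Schwarz,
\[
\cost(X,y)^2\le(1+\eps)Z\,\E_{x\sim\nu}\dist(x,y)^2 .
\]
Averaging over $y\sim\nu$ and using \eqref{eq:nn},
\[
\E_{y\sim\nu}\cost(X,y)^2\le2(1+\eps)\,P\big(\omega\dist(\cdot,c)^2\big)\le2(1+\eps).
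\]
So the points with $\cost(X,y)\le\sqrt2(1+\eps)$ have $\nu$-mass at least $\eps/2$, and hence $P$-mass at least $\eps^2/4$.
\end{proof}

Theorem~\ref{thm:convex} and Corollary~\ref{cor:ratios} prove part 1 of Theorem~\ref{thm:ratios}.

\begin{corollary}\label{cor:banach}
Let $\calX$ be a Banach space with an equivalent norm whose modulus of convexity has power type $q\ge2$, such as $L_q$ or Schatten-$q$. Then \kMedian{} has a $(1+\eps)$-approximation from $\tilde O(k/(\beta\eps^{q+2}))$ samples. The constant depends only on $q$ and on the constants of equivalence and convexity.
\end{corollary}

\begin{proof}
We use the following result~\cite{NY83,SST11}. In such a space, for convex $1$-Lipschitz losses on a ball of radius $R$, stochastic mirror descent with $t$ samples has expected excess loss $O(Rt^{-1/q})$.

Draw a point $x$ and a large constant number of further points. Let $r$ be the $0.8$-quantile of their distances to $x$. By the inequalities of Markov and Hoeffding, with probability at least $0.9$ we have $r=O(\OPT_1)$, and the ball $B(x,r)$ holds at least $2/3$ of the data. A point at distance $D>4r$ from $x$ then costs more than $x$ does, by at least $\frac23(D-2r)-\frac13D>0$. Mirror descent on $B(x,4r)$ is therefore a $(1+\eps,O(\eps^{-q}),1/2)$-rule. Apply Theorem~\ref{thm:reduction}.
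\end{proof}

\section{Lower Bounds}

Adaptive queries are no stronger than uniform samples. Replace each data point by many copies and permute the input at random. This changes no cost, and each new query returns a draw without replacement. As the number of copies grows, these draws converge in total variation to independent samples. We therefore argue about samples. We take $\beta$ and $\eps$ rational, so that the distributions below are datasets.

\subsection{From $k$ Centers to One}

\begin{theorem}\label{thm:converse}
Let $\calX$ be unbounded and $k\ge2$. Suppose an algorithm with $m$ queries is $\alpha$-approximate on all $\beta$-balanced datasets in $\calX$. Then every bounded set $Y\subseteq\calX$ has an $(\alpha,\lceil10\beta m/k\rceil,3/4)$-rule.
\end{theorem}

\begin{proof}
Fix $R>3\alpha\diam(Y)$, and choose $k-1$ points at distance at least $R$ from $Y$ and from each other. Given a dataset $X'$ in $Y$, let $X$ put mass $p$ on $X'$ and divide the remaining mass equally among these points. Each of them receives mass at least $p$.

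One center for each of the $k$ groups gives a $\beta$-balanced clustering of value $p\OPT_1(X')\le p\diam(Y)^z$. A solution with no center within $R/3$ of $Y$, or of one of the added points, costs at least $p(R/3)^z$. This is more than $\alpha$ times the value above. So every $\alpha$-approximate solution has exactly one center $c$ within $R/3$ of $Y$, and $c$ serves all of $X'$. Its total cost is at least $p\cost(X',c)$. It follows that $X$ is $\beta$-balanced and that $c$ is an $\alpha$-approximate center for $X'$.

Simulating $m$ samples from $X$ takes $pm$ samples from $X'$ in expectation. It takes more than $10pm$ with probability at most $0.1$.
\end{proof}

\subsection{An $\Omega(k/(\beta\eps^2))$ Bound on the Line}

\begin{proof}[Proof of Theorem~\ref{thm:ratios}, part 2]
Take the pairs $\{0,1\}$ and $\{R,R+1\}$, together with the $k-3$ points $2R,3R,\dots,(k-2)R$, for a large $R$. The points of one pair have mass $2p(1+\eps)$ each, and those of the other pair have mass $2p(1-\eps)$ each. The other $k-3$ points share the remaining mass equally. Each receives at least $p$, since $(k+5)p\le1$.

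A solution of cost at most $2\OPT$ needs a center near each of the $k-1$ groups, and so has only one center to spare. A pair served by one center costs at least $2^{1-z}$ times the mass of one of its points, with equality at the midpoint. Hence the optimum splits the heavier pair, and the dataset is $\beta$-balanced. Failing to split that pair costs at least $\frac{1+\eps}{1-\eps}\OPT$.

A $(1+\eps)$-approximation thus reveals which pair is heavier. The two possible distributions have Kullback--Leibler divergence $O(p\eps^2)$. By Pinsker's inequality, telling them apart with probability $0.9$ requires $\Omega(1/(p\eps^2))$ samples.
\end{proof}

\subsection{Optimal Ratios in General and Wasserstein Spaces}

Let $\eta>0$ be small, and let $N$ be large with $\eta^4N$ an integer. Let $\Gamma$ be the bipartite graph that joins each \emph{item} $i\in[N]$ to each set $T\subseteq[N]$ of size $\eta^4N$ containing it. This graph is connected. Denote its edge set by $\mathcal E$, and fix an item $o$.

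For $f\in\{0,1\}^{\mathcal E}$, let $\partial f$ be the set of vertices of odd degree in the edge set $f$. For a vertex $v$, let
\[
K_v:=\big\{f\in\{0,1\}^{\mathcal E}:\ \partial f=\{o\}\triangle\{v\}\big\},
\]
and let $\mu_v\in W_2(\R^{\mathcal E})$ be the uniform measure on $K_v$. For $i\in T$, flipping the coordinate of the edge $iT$ is a bijection from $K_i$ to $K_T$. Hence $W_2(\mu_i,\mu_T)\le1$.

\begin{lemma}\label{lem:wass}
For every $\mu\in W_2(\R^{\mathcal E})$, all but $O(\eta N)$ items satisfy $W_2(\mu_i,\mu)^2\ge2(1-\eta)^3$.
\end{lemma}

\begin{proof}
Call an item $i$ \emph{close} to $y\in\R^{\mathcal E}$ if the squared Euclidean distance from $y$ to $K_i$ is less than $2(1-\eta)^2$. We first show that only $O(\eta^2N)$ items are close to any given $y$.

Suppose some item $i_0$ is close, with witness $f_0\in K_{i_0}$. Let $f^\star$ be a nearest point of $\{0,1\}^{\mathcal E}$ to $y$. Then $\|y-f^\star\|^2<2$. Each coordinate in which $f_0$ and $f^\star$ differ contributes at least $1/4$ to $\|y-f_0\|^2$, so there are fewer than $8$ of them. Consequently the set
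\[
Z_0:=\partial f^\star\triangle\{o\}=\{i_0\}\triangle\partial(f_0\oplus f^\star)
\]
has at most $15$ vertices. Call an edge $e$ \emph{heavy} if $|y_e-f^\star_e|>\eta$. There are at most $2/\eta^2$ heavy edges. Let $Z$ consist of $Z_0$ and the endpoints of the heavy edges.

Let $i$ be an item at graph distance at least $2$ from $Z$, and let $f\in K_i$. The edge set $f\oplus f^\star$ has odd-degree vertices $\{i\}\cup Z_0$, so it contains a path from $i$ to $Z_0$. This path has at least two edges, and its first two edges are not heavy. Each of them contributes at least $(1-\eta)^2$ to $\|y-f\|^2$. So $i$ is not close. At most $|Z|\eta^4N=O(\eta^2N)$ items lie within distance $1$ of $Z$, as claimed.

Now let $\pi_i$ be the $\mu$-mass of the points to which $i$ is close. The average of $\pi_i$ is $O(\eta^2)$, so $\pi_i\le\eta$ for all but $O(\eta N)$ items. Every coupling of $\mu$ with $\mu_i$ moves each point into $K_i$. Hence $W_2(\mu_i,\mu)^2\ge2(1-\eta)^2(1-\pi_i)$.
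\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratios}, part 3]
We use two unbounded spaces. The first is $W_2(\R^{\mathcal E})$, with item $i$ placed at $\mu_i$; here put $D:=\sqrt{2(1-\eta)^3}$. The second is the shortest-path metric of $\Gamma$ with an infinite path attached at $o$; here put $D:=2$.

In both spaces the items of any set $T$ are within distance $1$ of a common point. Also, every point of the space is at distance less than $D$ from only $O(\eta N)$ items. This is Lemma~\ref{lem:wass} for the first space and is immediate for the second.

Choose $T$ uniformly at random, and let the dataset be its items, so that $\OPT_1\le1$. Consider a rule with $t\le\eta^5N$ samples. Conditioned on the sample and on the output $c$, the unseen items of $T$ form a uniformly random subset of the unseen items of $[N]$. So the expected fraction of $T$ at distance less than $D$ from $c$ is $O(\eta)$. By Markov's inequality, $c$ costs at least $(1-\sqrt\eta)D^z$ with probability $1-O(\sqrt\eta)$.

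Given $\alpha<\alpha^\star$ and $t$, first choose $\eta$ small and then $N$ large. The set of items then has no $(\alpha,t,3/4)$-rule. This settles $k=1$, and Theorem~\ref{thm:converse} settles $k\ge2$.
\end{proof}

\subsection{Strong Coresets Can Be Large in a Hadamard Space}

The tree space of Billera, Holmes and Vogtmann~\cite{BHV01} is a union of Euclidean orthants with the path metric, and it is a Hadamard space. Its coordinates are the lengths of \emph{splits}, which are bipartitions of a leaf set with at least two leaves on each side. Two splits are \emph{compatible} if a side of one is disjoint from a side of the other. There is one orthant for each family of pairwise compatible splits.

\begin{proposition}\label{prop:nocoreset}
For every $n$ there is an $n$-point dataset in a tree space with the following property. For $k=1$ and $z\in\{1,2\}$, every weighted subset that preserves the cost of all centers within a factor $1\pm0.05$ has more than $n/2$ points.
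\end{proposition}

\begin{proof}
Identify a split with the tree in which it has length $1$ and all other splits have length $0$. Distinct compatible splits are at distance at most $\sqrt2$. Incompatible splits are at distance at least $2$, because the difference of their two coordinates is $1$-Lipschitz on every orthant.

Use the leaves $a_1,b_1,\dots,a_n,b_n$ and $u,u',v,v'$. Let $x_i$ be the split with side $\{a_i,b_i\}$. For $T\subseteq[n]$, let $c_T$ be the split with side $\{v,v'\}\cup\{b_i:i\notin T\}$. Then $x_i$ is compatible with $c_T$ exactly when $i\in T$.

Suppose a weighted subset of $\{x_1,\dots,x_n\}$ with support $T$, where $|T|\le n/2$, preserves all costs. The origin is at distance $1$ from every $x_i$, so the total weight is at most $1.05$. The subset therefore gives $c_T$ cost at most $1.05\cdot2^{z/2}$. The true cost is at least $(2^{z/2}+2^z)/2$. The ratio of these two numbers is below $0.95$, a contradiction.
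\end{proof}

\end{document}
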